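# Persistent random walks: functional scaling limits from a single curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cénac, Le Ny, de Loynes and Offret described the functional scaling limits of persistent random walks whose runs satisfy a stability assumption of index $\alpha\in(0,2]$. We give one short proof for the Gaussian, stable, Cauchy and anomalous situations together. The graph of the walk is a linear image of a staircase made of two independent sums of i.i.d. variables, and the limit is read from the invariance principle for these sums. No counting process, inverse of a random clock or residual term is needed. At $\alpha=1$ the original statement is false in general. We find the exact condition under which it holds, and a centering that always works.

## 1 Introduction

A persistent random walk $\{S_n\}_{n\ge0}$ moves by unit steps on $\mathbb Z$. It turns back with a probability that depends on its direction and on the length of its current run. Let $\{S_t\}_{t\ge0}$ be its linear interpolation. The main theorem of Cénac, Le Ny, de Loynes and Offret [CLLO, Theorem 3.1] asserts that, under a stability assumption of index $\alpha$,

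$$
\left\{\frac{S_{\lfloor ut\rfloor}-m\,ut}{\lambda(u)}\right\}_{t\ge0}\quad\text{and}\quad\left\{\frac{S_{ut}-m\,ut}{\lambda(u)}\right\}_{t\ge0}\ \underset{u\to\infty}{\overset{\mathrm M_1}{\Longrightarrow}}\ \{Z_\alpha(t)\}_{t\ge0},\tag{1.1}
$$

for an explicit drift $m$, an explicit normalization $\lambda$ and a non-trivial process $Z_\alpha$. Their argument treats $\alpha>1$, $\alpha=1$ and $\alpha<1$ separately.

We treat all indices at once, under the same assumption and without using any result of [CLLO]. Some of the printed statements need corrections, which are justified in Section 4.1. References to [CLLO] are to the arXiv text.

### 1.1 Staircase structure of the walk

Plot the total length of the rises against the total length of the descents. The result is a staircase whose coordinates are independent sums of i.i.d. variables. The graph of the centered and rescaled walk is a linear image of this staircase.

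Now $\mathrm M_1$-convergence is the convergence of graphs as curves, and any parameter may be used to describe them. We use the number of runs, and never convert it into real time. The convergence then follows from one linear identity, formula (5.2) below.

### 1.2 Outline of the article

Section 2 introduces the model and the normalizations. The results are stated in Section 3 and compared with earlier work in Section 4. Section 5 proves all the convergences. Section 6, which is not needed for them, describes the law of the anomalous limit. Section 7 proves the regular variation estimates.

## 2 Framework and assumptions

### 2.1 The walk and its runs

The signs $+$ and $-$ stand for rises and descents. After $k$ consecutive steps in direction $\pm$, the walk turns with probability $\alpha_k^\pm$. As in [CLLO], it starts from $0$ with a descent, and all its runs are almost surely finite. The successive run lengths $\tau_1^-,\tau_1^+,\tau_2^-,\tau_2^+,\dots$ are therefore independent, and each $\tau_k^\pm$ has the law of a variable $\tau^\pm$ with tail

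$$
\mathcal T_\pm(x):=\mathbb P(\tau^\pm>x)=\prod_{1\le k\le x}(1-\alpha_k^\pm).
$$

We take $\tau^+$ and $\tau^-$ independent and set

$$
\Theta_\pm(x):=\mathbb E[\tau^\pm\wedge x]=\int_0^x\mathcal T_\pm(y)\,dy,\qquad\Theta:=\Theta_++\Theta_-.
$$

We write $\mathrm{RV}(\rho)$ for the functions regularly varying at infinity with index $\rho$.

### 2.2 Drift and stability

The mean drift is

$$
m:=\frac{\mathbb E\tau^+-\mathbb E\tau^-}{\mathbb E\tau^++\mathbb E\tau^-},
$$

read as $\pm1$ if exactly one mean is infinite. If both are infinite, $m$ is the limit $b$ of $(\mathcal T_+-\mathcal T_-)/(\mathcal T_++\mathcal T_-)$, when it exists. Integrating the tails shows that in every case

$$
m=\lim_{x\to\infty}\frac{\Theta_+(x)-\Theta_-(x)}{\Theta(x)}.\tag{2.1}
$$

Put $w_\pm:=1\mp m$, $\xi_\pm:=w_\pm\tau^\pm$ and $\tau^{\mathtt c}:=\xi_+-\xi_-$. The following is Assumption 2.2 of [CLLO], and it is in force throughout.

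**Assumption 2.1.** *The drift $m$ exists and lies in $(-1,1)$, and $\tau^{\mathtt c}$ is in the domain of attraction of a non-degenerate stable law of index $\alpha\in(0,2]$.*

Let $F(x):=\mathbb P(|\tau^{\mathtt c}|>x)$. By the classical criterion [Fe, IX.8 and XVII.5], the condition on $\tau^{\mathtt c}$ means the following.

- If $\alpha<2$, then $F\in\mathrm{RV}(-\alpha)$ and $\mathbb P(\pm\tau^{\mathtt c}>x)/F(x)\to(1\pm\beta)/2$ for some $\beta\in[-1,1]$.
- If $\alpha=2$, then $\tau^{\mathtt c}$ is not constant and $x^2F(x)=o\big(\mathbb E[(\tau^{\mathtt c})^2;|\tau^{\mathtt c}|\le x]\big)$. We then set $\beta:=0$.

### 2.3 Normalizing and centering functions

Let

$$
\Sigma^2(x):=\mathbb E[\xi_+^2;\xi_+\le x]+\mathbb E[\xi_-^2;\xi_-\le x].
$$

Fix $x_0$ with $\Sigma^2(x_0)>0$, and define

$$
a(v):=\inf\{x\ge x_0:x^2/\Sigma^2(x)\ge v\},\qquad s(u):=\inf\{v>0:v\,\Theta(a(v))\ge u\},\qquad\lambda:=a\circ s.
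$$

These are the functions of [CLLO], up to a misprint in $\Sigma^2$ discussed in Section 4.1. We often omit the argument $u$ of $s$ and $\lambda$. We also need the drift seen at scale $\lambda$, and its rescaled distance to $m$:

$$
m_u:=\frac{\Theta_+(\lambda)-\Theta_-(\lambda)}{\Theta(\lambda)},\qquad\delta(u):=\frac{(m_u-m)\,u}{\lambda}.
$$

The next lemma collects what we use about these functions. Its proof is postponed to Section 7.

**Lemma 2.1.**

*(i) One has $\Sigma^2\in\mathrm{RV}(2-\alpha)$ and*

$$
\frac{x^2\,\mathcal T_\pm(x)}{\Sigma^2(x)}\longrightarrow c_\pm:=\frac{2-\alpha}{\alpha}\,\frac{1\pm\beta}{2}\,w_\pm^{-\alpha}.
$$

*In particular, both run lengths are integrable if $\alpha>1$.*

*(ii) One has $s\to\infty$, $\lambda\in\mathrm{RV}(1/(\alpha\vee1))$ and*

$$
s\,\Sigma^2(\lambda)\sim\lambda^2,\qquad s\,\Theta(\lambda)\sim u,\qquad\frac\lambda u\longrightarrow\kappa:=\begin{cases}0&\text{if }\alpha\ge1,\\ (1-\alpha)/(c_++c_-)&\text{if }\alpha<1.\end{cases}
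$$

*(iii) Let $v_\pm(x):=\operatorname{Var}(\tau^\pm\wedge x)/\Sigma^2(x)$. If $\alpha<2$, then $v_\pm(x)\to2c_\pm/(2-\alpha)$. If $\alpha=2$, then $w_+^2v_+(x)+w_-^2v_-(x)\to\sigma^2>0$, where $\sigma^2:=1$ if $\Sigma^2(\infty)=\infty$, and $\sigma^2:=\operatorname{Var}(\tau^{\mathtt c})/\Sigma^2(\infty)$ otherwise.*

## 3 Statements of the results

We first give the result in compact form, and then identify the limit according to $\alpha$.

**Theorem 3.1.**

*1) For every $\alpha\in(0,2]$ there is a non-trivial càdlàg process $Z$ such that*

$$
\left\{\frac{S_{\lfloor ut\rfloor}-m_u\,ut}{\lambda(u)}\right\}_{t\ge0}\quad\text{and}\quad\left\{\frac{S_{ut}-m_u\,ut}{\lambda(u)}\right\}_{t\ge0}\ \underset{u\to\infty}{\overset{\mathrm M_1}{\Longrightarrow}}\ \{Z(t)\}_{t\ge0}.
$$

*2) If $\alpha\ne1$, then $\delta(u)$ has a finite limit $\delta$, and (1.1) holds with $Z_\alpha(t)=Z(t)+\delta t$.*

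*3) If $\alpha=1$, then (1.1) holds if and only if $\delta(u)$ has a finite limit $\delta$. In that case $Z_1(t)=Z(t)+\delta t$.*

From now on, $p_\pm:=(1\pm m)/2$ and $\varrho:=p_+/p_-$.

### 3.1 Lévy situation

For $\alpha<2$, consider the Lévy measure

$$
\left(\frac{1+\beta}2\mathbf 1_{\{x>0\}}+\frac{1-\beta}2\mathbf 1_{\{x<0\}}\right)\frac{2-\alpha}{|x|^{1+\alpha}}\,dx.\tag{3.1}
$$

By Lemma 2.1(i), the tail balance $b$ exists and equals $(c_+-c_-)/(c_++c_-)$. Hence $\beta$ is the skewness parameter of [CLLO]:

$$
\beta=\frac{w_+^\alpha(1+b)-w_-^\alpha(1-b)}{w_+^\alpha(1+b)+w_-^\alpha(1-b)}.
$$

**Theorem 3.2.**

*1) If $\alpha=2$, then $Z_2=Z=\sigma B$, with $B$ a standard Brownian motion. The convergences hold in $\mathrm J_1$, and in $\mathcal C([0,\infty))$ for the interpolated walk.*

*2) If $1<\alpha<2$, then $Z_\alpha$ is the centered, hence strictly stable, $\alpha$-stable Lévy process with Lévy measure (3.1).*

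*3) If $\alpha=1$, then $Z$ is a $1$-stable Lévy process with Lévy measure (3.1). If moreover $\delta(u)\to\delta\in\mathbb R$, then $\beta=0$ and*

$$
Z_1(t)=\mathfrak C(t)+\big(\delta+\tfrac12\log\varrho\big)\,t,
$$

*where $\mathfrak C$ is the symmetric Cauchy process with $\mathbb E\,e^{i\theta\mathfrak C(1)}=e^{-\pi|\theta|/2}$.*

### 3.2 Anomalous situation

Let $\alpha<1$. Take independent stable subordinators $T_\pm$ with Laplace exponents $p_\pm q^\alpha$, and put $T:=T_++T_-$ and $Y:=T_+-T_-$. Since $T$ is strictly increasing and unbounded, the intervals $[T(r-),T(r)]$ partition $[0,\infty)$.

The *arcsine Lamperti anomalous diffusion* $\mathcal S_\alpha$ of [CLLO] goes affinely from $Y(r-)$ to $Y(r)$ on each of these intervals. It is $1$-Lipschitz. Multiplying both Laplace exponents by the same constant only rescales $r$, so it does not change the law of $\mathcal S_\alpha$.

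For $T(r-)<t<T(r)$, let $\mathcal X(t)\in\{-1,1\}$ be the slope of $\mathcal S_\alpha$ at $t$, and let $\mathcal A(t):=t-T(r-)$ be the age. For other $t$, put $(\mathcal X(t),\mathcal A(t)):=(1,0)$. Finally, let $\overline\Pi(y):=y^{-\alpha}/\Gamma(1-\alpha)$ be the tail of the Lévy measure of $T$.

**Theorem 3.3.** *Let $\alpha<1$.*

*1) The process $\{S_{ut}/u\}_{t\ge0}$ converges in law to $\mathcal S_\alpha$ in $\mathcal C([0,\infty))$, and $Z_\alpha(t)=Z(t)=(\mathcal S_\alpha(t)-mt)/\kappa$.*

*2) For $t>0$, the variable $\mathcal S_\alpha(t)$ has on $(-t,t)$ the density*

$$
f_t(x)=\frac{2t\sin\pi\alpha}{\pi}\,\frac{(t^2-x^2)^{\alpha-1}}{\varrho\,(t-x)^{2\alpha}+2\cos(\pi\alpha)(t^2-x^2)^\alpha+\varrho^{-1}(t+x)^{2\alpha}}.\tag{3.2}
$$

*3) If $u_\alpha$ is the potential density of $(Y,T)$, then almost everywhere*

$$
f_t(x)=\sum_\pm p_\pm\int_0^tu_\alpha\big(x\mp(t-v),v\big)\,\overline\Pi(t-v)\,dv.\tag{3.3}
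$$

*In the sense of Fourier–Laplace transforms,*

$$
\big[p_+(\partial_t+\partial_x)^\alpha+p_-(\partial_t-\partial_x)^\alpha\big]f_t(x)=\overline\Pi(t)\,\big[p_+\delta_t(dx)+p_-\delta_{-t}(dx)\big].\tag{3.4}
$$

*Moreover, $(\mathcal X,\mathcal A)$ is a Markov process.*

## 4 Comments and contributions

### 4.1 About the original statements

Formulas (3.2)–(3.4) correct small misprints in [CLLO]. The following differences are more substantial.

**The centering at $\alpha=1$.** Assumption 2.1 does not imply (1.1). For large integers $k$, take

$$
\mathcal T_-(k)=\frac1k,\qquad\mathcal T_+(k)=\frac1k\Big(1+\frac1{\log k}\Big).
$$

Then $m=0$, and (7.1) gives $\mathbb P(\pm\tau^{\mathtt c}>x)\sim1/x$, so the assumption holds with $\alpha=1$. Here $\Sigma^2(x)\sim2x$ and $\Theta_+(x)-\Theta_-(x)\sim\log\log x$. By (5.4), $\delta(u)\to\infty$, so (1.1) fails.

The faulty step is [CLLO, Lemma 5.2]: balanced tails do not allow one to drop the centering by truncated means. See [Be] for background on the Cauchy domain of attraction. By Theorem 3.2, (1.1) also fails whenever $\alpha=1$, the runs are integrable and $b\ne m$.

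On the other hand, if $\tau^+$ and $\tau^-$ have the same law, then $\delta(u)=0$ and $Z_1=\mathfrak C$, as stated in [CLLO].

**The topology.** Theorem 3.2 of [CLLO] claims $\mathrm J_1$-convergence for $1\le\alpha<2$ as well. The rescaled walk has jumps of size at most $1/\lambda$, so any $\mathrm J_1$-limit would be continuous. Thus $\mathrm M_1$ cannot be replaced by $\mathrm J_1$ in this range.

**The function $\Sigma^2$.** The definition printed in [CLLO] amounts to

$$
\widetilde\Sigma^2(x)=\sum_\pm w_\pm^{-1}\,\mathbb E[\xi_\pm^2;\xi_\pm\le x].
$$

This is a misprint, since Lemma 7.1 there identifies it asymptotically with the truncated second moment of $\tau^{\mathtt c}$. The printed normalization $\widetilde\lambda$ is nevertheless covered by our results.

Indeed, the ratio $\widetilde\Sigma^2/\Sigma^2$ is bounded above and away from zero. For $\alpha<2$ it converges, by (7.3) and Lemma 2.1(i). For $\alpha=2$, the proof of Lemma 2.1(i) shows that $\widetilde\Sigma^2$ is slowly varying too. So $\lambda$ and $\widetilde\lambda$ are asymptotic inverses of $x^2\Theta/\Sigma^2$ and $x^2\Theta/\widetilde\Sigma^2$, both in $\mathrm{RV}(\alpha\vee1)$, and

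$$
(\widetilde\lambda/\lambda)^{\alpha\vee1}\sim\widetilde\Sigma^2(\lambda)/\Sigma^2(\lambda).
$$

Whenever the ratio converges, using $\widetilde\lambda$ only multiplies the limits by a constant. Otherwise $\alpha=2$, and Theorem 3.2 shows that there is no limit with $\widetilde\lambda$. This happens if $m\neq0$, $\mathbb P(\tau^-=k)\sim k^{-3}$ and $\mathbb P(\tau^+=k)\sim(2+\sin\log\log k)\,k^{-3}$.

The constant $\sigma$ in Theorem 3.2 only accounts for the difference between second moment and variance when these are finite.

### 4.2 Around earlier proofs

The quantity $(t+S_t)/2$ is the time spent in one state by an alternating renewal process, so several known methods apply to parts of Theorem 3.1.

For integrable runs, Whitt [Wh00] obtained $\mathrm M_1$ limit theorems for the cumulative input of on–off sources. Pang, Yang and Zhou [PYZ] gave new proofs of functional central limit theorems for cumulative on-times, through a first-passage representation. For occupation times of diffusions, differences of two independent one-sided stable processes appear as finite-dimensional limits in Kasahara and Watanabe [KW]. Yamato and Yano [YY] extend this to jumping-in diffusions and also consider the index $1$.

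For $\alpha<1$, one route uses Williams' formula for the inverse of the occupation time: see Watanabe [Wa] and the functional versions in [FKY, Se, Ya]. The other route, followed in [CLLO], uses continuous mapping theorems for continuous time random walks and Lévy walks [SH, MZ, MSSZ]. The limit theorem of Magdziarz and Żebrowski [MZ] for interpolated walks is the closest in spirit to our argument.

These methods return from the number of runs to real time by inverting a random clock. They then need the continuity of an inverse or composition map, or a bound on the unfinished run. Our contribution is to remove this step. One linear identity replaces it for all indices, including $\alpha=1$ with infinite means. The phase transition reduces to whether the coefficient $\kappa$ in (5.3) vanishes.

The ingredients themselves are classical. Lemma 5.1 is essentially Skorokhod's observation [Sk56] that $\mathrm J_1$ is stronger than $\mathrm M_1$. Its proof inserts fictitious time at the jumps, a device familiar from Marcus-type equations (see [CF]). The comparison of passage times in Section 6.1 is the argument behind Williams' formula [BPY, Wa], and the law (3.2) is Lamperti's [La].

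## 5 Proof of the functional convergences

This section proves Theorems 3.1 and 3.2, and part 1) of Theorem 3.3.

### 5.1 Preliminaries

The *trace* of a càdlàg path $x:[0,\infty)\to\mathbb R^2$ is the oriented curve obtained by following $x$ and crossing each jump along the segment from $x(r-)$ to $x(r)$. A *parametrization* of the trace is a continuous map on $[0,\infty)$ that runs through it in order, with pauses allowed. Traces commute with linear maps and are unchanged by increasing homeomorphisms of time. The *completed graph* of a real càdlàg function $f$ is the trace of $r\mapsto(r,f(r))$.

Besides Skorokhod's representation theorem, we use four textbook facts.

**(T1) Sums of i.i.d. variables** ([Fe, XVII.7] for time $1$, and [Sk57] for the process). Let $n\to\infty$ along a sequence of reals, and for each $n$ let $\zeta_1,\zeta_2,\dots$ be i.i.d. and non-negative. Suppose that $n\,\mathbb P(\zeta_1>x)\to\nu(x,\infty)$ for all $x>0$, where $\nu$ is a Lévy measure, and that

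$$
n\operatorname{Var}(\zeta_1\wedge1)\to\eta^2+\int(x\wedge1)^2\,\nu(dx).
$$

Then $r\mapsto\sum_{k\le nr}\zeta_k-nr\,\mathbb E[\zeta_1\wedge1]$ converges in law, in $\mathrm J_1$, to the Lévy process with characteristic exponent

$$
-\tfrac12\eta^2\theta^2+\int_0^\infty\big(e^{i\theta x}-1-i\theta(x\wedge1)\big)\,\nu(dx).
$$

**(T2) Pairs in $\mathrm J_1$** [JS, VI.1.14 and VI.2.2]. Suppose $f_j\to f$ and $g_j\to g$ in $\mathrm J_1$, where $f$ and $g$ have no common jump time. Then there are increasing homeomorphisms $\gamma_j$ of $[0,\infty)$ such that $(\gamma_j,f_j\circ\gamma_j,g_j\circ\gamma_j)\to(\mathrm{id},f,g)$ locally uniformly.

**(T3) The $\mathrm M_1$ topology** [Wh02, Chapter 12, in particular §12.9]. If the completed graphs of $f_j$ have parametrizations converging locally uniformly to a parametrization of the completed graph of $f$, then $f_j\to f$ in $\mathrm M_1$. If $f$ is continuous, the convergence is then locally uniform.

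**(T4) Regular variation** [BGT, §1.5]. Let $f\in\mathrm{RV}(\rho)$ be locally bounded. Then $f(xy)/f(x)\to y^\rho$ locally uniformly in $y>0$. Moreover:

- If $\rho\ge-1$, then $\int_0^xf\in\mathrm{RV}(\rho+1)$ and $xf(x)/\int_0^xf\to\rho+1$.
- If $\rho<-1$, then $xf(x)/\int_x^\infty f\to-(\rho+1)$.
- If $\rho>0$, the generalized inverse $f^{\leftarrow}$ is in $\mathrm{RV}(1/\rho)$, and $f(f^{\leftarrow}(x))\sim x$.

**Lemma 5.1.** *If càdlàg paths $x_j$ converge locally uniformly to $x_\infty$, then their traces have parametrizations converging locally uniformly to a parametrization of the trace of $x_\infty$.*

*Proof.* Let $r_1,r_2,\dots$ list the times at which some $x_j$, $j\le\infty$, jumps. Put

$$
\phi(r):=r+\sum_{i:\,r_i\le r}2^{-i}.
$$

The intervals $I_r:=[\phi(r-),\phi(r)]$ partition $[0,\infty)$ in increasing order. Let $\hat x_j$ go affinely from $x_j(r-)$ to $x_j(r)$ on $I_r$; these two values agree when $I_r$ is a point.

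The map $\hat x_j$ runs through the trace of $x_j$ in order. Since $x_j$ is càdlàg, $\hat x_j(v)$ tends to $x_j(r-)$ as $v\uparrow\phi(r-)$, and to $x_j(r)$ as $v\downarrow\phi(r)$. So $\hat x_j$ is continuous. Finally, by convexity,

$$
\sup_{[0,\phi(K)]}|\hat x_j-\hat x_\infty|\le\sup_{[0,K]}|x_j-x_\infty|\qquad\text{for every }K.\qquad\square
$$

### 5.2 Convergence of the curve

Put $Z^u(t):=(S_{ut}-m_u\,ut)/\lambda$. Since $|S_{\lfloor ut\rfloor}-S_{ut}|\le1$ and $\lambda\to\infty$, we need only treat the interpolated walk. We let $u\to\infty$ along an arbitrary sequence. We may extract a subsequence, provided that the limit law does not depend on it.

**Step 1: the two sums.** Set

$$
R_+(r):=\sum_{k\le sr}\tau_k^+,\qquad R_-(r):=\sum_{k\le sr+1/2}\tau_k^-,\qquad L_\pm^u(r):=\frac{R_\pm(r)-sr\,\Theta_\pm(\lambda)}{\lambda}.
$$

The shift by $1/2$ makes $R_-$ and $R_+$ jump alternately, in the order of the runs.

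We apply (T1) with $n=s$ and $\zeta_k=\tau_k^\pm/\lambda$. By Lemma 2.1(i) and (ii),

$$
s\,\mathcal T_\pm(\lambda x)\to c_\pm x^{-\alpha},\qquad s\operatorname{Var}\big((\tau^\pm/\lambda)\wedge1\big)=(1+o(1))\,v_\pm(\lambda).
$$

Define $\nu_\pm$ by $\nu_\pm(x,\infty)=c_\pm x^{-\alpha}$, and use Lemma 2.1(iii).

- If $\alpha<2$, then $v_\pm(\lambda)\to2c_\pm/(2-\alpha)=\int(x\wedge1)^2\nu_\pm(dx)$. We put $\eta_\pm:=0$.
- If $\alpha=2$, then $\nu_\pm=0$ and $v_\pm(\lambda)$ is bounded. We extract a subsequence along which $v_\pm(\lambda)\to\eta_\pm^2$. Necessarily $w_+^2\eta_+^2+w_-^2\eta_-^2=\sigma^2$.

The shift does not affect the $\mathrm J_1$-limit. It amounts to the time change $r\mapsto\min(2r,\,r+1/(2s))$, which is within $1/(2s)$ of the identity, and to a change of at most $\Theta_-(\lambda)/\lambda\to0$ in the centering.

Thus $L_+^u$ and $L_-^u$, which are independent, converge jointly in law to independent Lévy processes $L_\pm$ with parameters $(\eta_\pm,\nu_\pm)$. The walk is a function of $(L_+^u,L_-^u)$, so by Skorokhod's representation we may assume that both convergences are almost sure. Independent Lévy processes almost surely have no common jump time. Hence (T2) gives time changes $\gamma_u$ such that, almost surely,

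$$
(\gamma_u,\ L_+^u\circ\gamma_u,\ L_-^u\circ\gamma_u)\longrightarrow(\mathrm{id},L_+,L_-)\quad\text{locally uniformly}.\tag{5.1}
$$

**Step 2: the linear identity.** The step function $(R_++R_-,\,R_+-R_-)$ starts at the origin and visits the corners of the graph of $S$ in order. Its trace is therefore that graph. Consequently the graph of $Z^u$ is exactly the trace of

$$
X^u:=\left(\frac{R_++R_-}{u},\ \frac{(1-m_u)R_+-(1+m_u)R_-}{\lambda}\right).
$$

The definition of $m_u$ says that $(1-m_u)\Theta_+(\lambda)=(1+m_u)\Theta_-(\lambda)$. So the centering terms cancel in the second coordinate, and

$$
X^u(r)=\left(\frac{s\,\Theta(\lambda)}{u}\,r+\frac\lambda u\big(L_+^u(r)+L_-^u(r)\big),\ \ (1-m_u)L_+^u(r)-(1+m_u)L_-^u(r)\right).\tag{5.2}
$$

All the coefficients converge, by Lemma 2.1(ii) and (2.1). By (5.1), $X^u\circ\gamma_u$ converges locally uniformly to

$$
X(r):=\Big(r+\kappa\big(L_+(r)+L_-(r)\big),\ \ w_+L_+(r)-w_-L_-(r)\Big).\tag{5.3}
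$$

By Lemma 5.1 and (T3), $Z^u\to Z$ almost surely in $\mathrm M_1$, provided that the trace of $X$ is the completed graph of a function $Z$.

**Step 3: reading the limit.** If $\alpha\ge1$, then $\kappa=0$, and the trace of $X$ is the completed graph of

$$
Z:=w_+L_+-w_-L_-.
$$

For $\alpha=2$, this is a Brownian motion of variance $\sigma^2$, whatever the subsequence. For $1\le\alpha<2$, it has no Gaussian part, and its Lévy measure has tails $w_\pm^\alpha c_\pm x^{-\alpha}$. This measure is (3.1).

If $\alpha<1$, then $\int(x\wedge1)\,\nu_\pm(dx)=c_\pm/(1-\alpha)$. Hence

$$
T_\pm(r):=\kappa\left(L_\pm(r)+\frac{c_\pm}{1-\alpha}\,r\right)
$$

are independent driftless $\alpha$-stable subordinators, with Lévy measures in the ratio $c_+:c_-$. By Lemma 2.1(i), $\Theta(\infty)=\infty$ and $\Theta_\pm/\Theta\to c_\pm/(c_++c_-)$. By (2.1) these limits equal $p_\pm$, and in particular $w_+c_+=w_-c_-$.

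With $T=T_++T_-$ and $Y=T_+-T_-$, formula (5.3) becomes

$$
X=\big(T,\ (Y-mT)/\kappa\big).
$$

The trace of $(T,Y)$ is, by definition, the graph of $\mathcal S_\alpha$. So the trace of $X$ is the graph of $Z(t):=(\mathcal S_\alpha(t)-mt)/\kappa$.

This proves part 1) of Theorem 3.1. If $\alpha=2$ or $\alpha<1$, then $Z$ is continuous and the convergence is locally uniform. For $\alpha<1$ it follows that

$$
S_{ut}/u=(\lambda/u)\,Z^u(t)+m_ut\longrightarrow\mathcal S_\alpha(t)\quad\text{locally uniformly}.
$$

### 5.3 Return to the mean drift

The interpolated process in (1.1) is $Z^u(t)+\delta(u)t$. If $\delta(u)\to\delta\in\mathbb R$, apply the maps $(t,z)\mapsto(t,z+\delta(u)t)$ to the parametrizations of Step 2. This gives (1.1) with limit $Z(t)+\delta t$.

Conversely, suppose that (1.1) holds. At a time $t>0$ where both limits are almost surely continuous, $Z^u(t)$ and $Z^u(t)+\delta(u)t$ both converge in law. This forces $\delta(u)$ to have a finite limit.

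It remains to study $\delta(u)$. Put $\Delta:=w_+\Theta_+-w_-\Theta_-$, so that $m_u-m=\Delta(\lambda)/\Theta(\lambda)$. Put also $g:=w_+c_+-w_-c_-$. By Lemma 2.1, with $\Delta'$ the right derivative,

$$
\delta(u)=(1+o(1))\,\frac{\lambda\,\Delta(\lambda)}{\Sigma^2(\lambda)},\qquad\Delta'(x)=(g+o(1))\,\frac{\Sigma^2(x)}{x^2}.\tag{5.4}
$$

*Case $\alpha<1$.* Here $m_u\to m$ and $u/\lambda$ is bounded, so $\delta=0$.

*Case $\alpha>1$.* Here $\Delta(\infty)=0$ by the definition of $m$. Writing $\Delta(\lambda)=-\int_\lambda^\infty\Delta'$ and using (T4), we get $\delta=-g/(\alpha-1)$, which is zero if $\alpha=2$. Moreover,

$$
\mathbb E\,L_\pm(1)=\int_1^\infty c_\pm x^{-\alpha}\,dx=\frac{c_\pm}{\alpha-1},
$$

so $Z(t)+\delta t$ is centered.

*Case $\alpha=1$.* Here $g=\beta$, the function $h(x):=\Sigma^2(x)/x$ is slowly varying, and $\lambda(2u)\sim2\lambda(u)$. Integrating the second relation in (5.4) gives

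$$
\frac{\Delta(\lambda(2u))-\Delta(\lambda(u))}{h(\lambda(u))}\longrightarrow\beta\log2.
$$

If $\delta(u)\to\delta\in\mathbb R$, the first relation shows that the left side tends to $\delta-\delta=0$. Thus $\beta=0$.

The process $w_\pm L_\pm$ then has Lévy tail $1/(2x)$ and is compensated with $x\wedge w_\pm$ in place of $x\wedge1$. Since $\int_1^{w}dx/(2x)=\frac12\log w$, the two independent processes $w_\pm L_\pm(t)+\frac t2\log w_\pm$ have the same law. Their difference is $Z(t)-\frac t2\log\varrho$. It is symmetric with Lévy measure $dx/(2x^2)$, so it is $\mathfrak C$.

This completes the proof of Theorems 3.1 and 3.2, and of part 1) of Theorem 3.3. $\square$

## 6 End of the proof of Theorem 3.3

We use the subordinators $T_\pm$ as normalized in Section 3.2.

### 6.1 The marginal density

Fix $|x|<t$. Put $y_\pm:=(t\pm x)/2$ and $N_\pm:=\inf\{r:T_\pm(r)>y_\pm\}$. The functions $O_\pm(v):=(v\pm\mathcal S_\alpha(v))/2$ are non-decreasing, and $O_\pm(T(r))=T_\pm(r)$.

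Suppose that $N_-<r<N_+$ for some $r$. If $t\le T(r)$, then $O_+(t)\le T_+(r)<y_+$. If $t\ge T(r)$, then $O_-(t)\ge T_-(r)>y_-$. Either way $\mathcal S_\alpha(t)<x$. Symmetrically, $N_+<N_-$ implies $\mathcal S_\alpha(t)>x$.

The variables $N_\pm$ are independent. By scaling, they have the atomless laws of $(y_\pm/T_\pm(1))^\alpha$. Hence

$$
\mathbb P(\mathcal S_\alpha(t)<x)=\mathbb P(N_-<N_+)=\mathbb P\left(W<\frac1\varrho\Big(\frac{t+x}{t-x}\Big)^\alpha\right),\qquad W:=\frac1\varrho\Big(\frac{T_+(1)}{T_-(1)}\Big)^\alpha.
$$

The variable $W$ is the $\alpha$-th power of the ratio of two i.i.d. positive $\alpha$-stable variables. Its density is classical [Zo]:

$$
\frac{\sin\pi\alpha}{\pi\alpha}\,\frac1{y^2+2y\cos\pi\alpha+1},\qquad y>0.
$$

Differentiating in $x$ gives (3.2).

### 6.2 Governing equation and Markov property

The closed range of $T$ has zero Lebesgue measure. By scaling, a fixed $t>0$ therefore lies almost surely in an open interval $(T(N-),T(N))$, where $N$ is the first passage time of $T$ above $t$.

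The jumps of $T$, marked by their signs, form a Poisson point process. For a non-negative predictable process $H$ and $z\ge0$, the compensation formula [Ber, §O.5] gives

$$
\mathbb E\big[H_N;\ \mathcal X(t)=\pm1,\ T(N)>t+z\big]=p_\pm\,\mathbb E\int_0^\infty H_r\,\mathbf 1_{\{T(r-)<t\}}\,\overline\Pi\big(t+z-T(r-)\big)\,dr.\tag{6.1}
$$

Take $z=0$ and $H_r=\varphi\big(Y(r-)\pm(t-T(r-))\big)$ for a test function $\varphi\ge0$. Summing over the two signs gives (3.3).

Formula (3.3) says that $f$ is the space-time convolution of $u_\alpha$ with the right side of (3.4). The transform of $u_\alpha$ against $e^{-qt-i\theta x}$ is

$$
\int_0^\infty\mathbb E\,e^{-(q+i\theta)T_+(r)-(q-i\theta)T_-(r)}\,dr=\frac1{p_+(q+i\theta)^\alpha+p_-(q-i\theta)^\alpha}.
$$

The denominator is the symbol of the operator in (3.4), which proves that equation.

Finally, condition on $\mathcal X(t)$ and on the past of $(T_+,T_-)$ strictly before $N$. These determine $(\mathcal X,\mathcal A)$ on $[0,t]$. Comparing (6.1) with its value at $z=0$ shows that the remaining time $T(N)-t$ exceeds $z$ with conditional probability

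$$
\overline\Pi(\mathcal A(t)+z)\big/\overline\Pi(\mathcal A(t)).
$$

Until time $T(N)$, the slope is constant and the age grows at unit speed. By the strong Markov property at $N$, the process then restarts as an independent copy of itself. So the conditional law of the future depends only on $(\mathcal X(t),\mathcal A(t))$. $\square$

## 7 Consequences of Assumption 2.1

We prove Lemma 2.1, using only (T4) and the criterion recalled in Section 2.2.

**Proof of (i).** The variables $\xi_\pm$ are independent and non-negative. So, for $0<\varepsilon<1$,

$$
\mathbb P(\pm\tau^{\mathtt c}>x)\le\mathbb P(\xi_\pm>x),\qquad\mathbb P(\xi_\pm>x)\,\mathbb P(\xi_\mp\le\varepsilon x)\le\mathbb P\big(\pm\tau^{\mathtt c}>(1-\varepsilon)x\big).\tag{7.1}
$$

Put $G(x):=\mathbb P(\xi_+>x)+\mathbb P(\xi_->x)$. Then

$$
\Sigma^2(x)+x^2G(x)=\sum_\pm\mathbb E[(\xi_\pm\wedge x)^2]=\int_0^x2y\,G(y)\,dy.\tag{7.2}
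$$

Let $\alpha<2$. Divide (7.1) by $F(x)$, let $x\to\infty$, and then let $\varepsilon\to0$. This gives $\mathbb P(\xi_\pm>x)/F(x)\to(1\pm\beta)/2$. In particular $G\sim F\in\mathrm{RV}(-\alpha)$. By (7.2) and (T4), $\Sigma^2(x)\sim\frac\alpha{2-\alpha}\,x^2G(x)$.

Let $\alpha=2$. By (7.1), $G(x)\le2F(x/2)$ for large $x$. Hence $x^2G(x)=o\big(\mathbb E[(\tau^{\mathtt c})^2\wedge x^2]\big)$. Since $|\tau^{\mathtt c}|\le\xi_+\vee\xi_-$, this expectation is at most (7.2). It follows that $x^2G(x)=o(\Sigma^2(x))$. The bound

$$
0\le\Sigma^2(2x)-\Sigma^2(x)\le4x^2G(x)
$$

then shows that the monotone function $\Sigma^2$ is slowly varying.

In both cases, $\Sigma^2\in\mathrm{RV}(2-\alpha)$ and

$$
\frac{x^2\,\mathbb P(\xi_\pm>x)}{\Sigma^2(x)}\longrightarrow\frac{2-\alpha}\alpha\,\frac{1\pm\beta}2.
$$

Replacing $x$ by $w_\pm x$ gives (i).

**Proof of (ii).** If $\alpha>1$, then $\Theta$ has a finite positive limit and $\Sigma^2(x)/x\to0$. If $\alpha\le1$, then $\mathcal T_++\mathcal T_-\sim(c_++c_-)\,\Sigma^2(x)/x^2$ is in $\mathrm{RV}(-\alpha)$, and (T4) applies to its integral $\Theta$. In both cases,

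$$
\Theta\in\mathrm{RV}\big((1-\alpha)\vee0\big),\qquad\frac{\Sigma^2(x)}{x\,\Theta(x)}\longrightarrow\kappa.
$$

The function $a$ is the generalized inverse of $x^2/\Sigma^2(x)\in\mathrm{RV}(\alpha)$. Hence $s$ is the generalized inverse of $v\,\Theta(a(v))\in\mathrm{RV}(1/(\alpha\wedge1))$. Now (T4) gives $s\to\infty$, the index of $\lambda$, and the two equivalences. These yield $\lambda/u\sim\Sigma^2(\lambda)/(\lambda\,\Theta(\lambda))\to\kappa$.

**Proof of (iii).** If $\alpha<2$, then (i) and (T4) give

$$
\mathbb E[(\tau^\pm\wedge x)^2]=\int_0^x2y\,\mathcal T_\pm(y)\,dy=\Big(\frac{2c_\pm}{2-\alpha}+o(1)\Big)\Sigma^2(x).\tag{7.3}
$$

Moreover $\Theta_\pm^2\le\Theta^2=o(\Sigma^2)$, because $\Theta^2$ has a smaller index than $\Sigma^2$. This gives the limit of $v_\pm$.

If $\alpha=2$, then $w_\pm^2\,\mathbb E[(\tau^\pm\wedge x)^2]=\mathbb E[(\xi_\pm\wedge w_\pm x)^2]$. This differs from $\mathbb E[\xi_\pm^2;\xi_\pm\le x]$ by at most $4x^2G((w_\pm\wedge1)x)=o(\Sigma^2(x))$. Subtracting the squared means, we obtain

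$$
w_+^2v_+(x)+w_-^2v_-(x)\longrightarrow1-\frac{(\mathbb E\xi_+)^2+(\mathbb E\xi_-)^2}{\Sigma^2(\infty)}=\sigma^2.
$$

This limit is positive because $\tau^{\mathtt c}$ is not constant. $\square$
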